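# Wavefunction-independent bounds on the rare decay $B_s\to\phi\mu^+\mu^-$ in two-body light-front QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the ratio $\rho$ of the longitudinal to the transverse $B_s\to\phi$ transition form factors (TFFs) without choosing a light-front wavefunction. For arbitrary nodeless $S$-wave wavefunctions we find the sharp range of $\rho$ at low $q^2$. If the $B_s$ wavefunction also decreases and vanishes above the usual sum-rule threshold, and $m_s\ge0.40$ GeV, then $1\le\rho\le1.12$. Under the same conditions $\rho\le1.18$ for every $\phi$ vertex between the $S$-wave and photon-like forms. The fit behind the usual Standard Model (SM) prediction has $\rho\simeq1.35$. Keeping its transverse TFFs, the $S$-wave bounds lower the differential branching ratio for $1.1<q^2<6$ GeV$^2$ from $5.4$ to $(3.4\text{–}4.0)\times10^{-8}$ GeV$^{-2}$. They give a longitudinal fraction of $0.69$–$0.73$, in agreement with LHCb. The bounds are exact in the two-body approximation, but are not theorems of full QCD.

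## I. Introduction

The decay $B_s\to\phi\mu^+\mu^-$ proceeds through a loop-induced $b\to s$ transition and is therefore sensitive to New Physics. Its measured rate has stayed below the SM expectation for a decade. Averaged over $1.1<q^2<6$ GeV$^2$,

$$
10^8\,\frac{d\mathcal B}{dq^2}\,[\mathrm{GeV}^{-2}]=
\begin{cases}
2.88\pm0.22 & \text{LHCb [1]},\\
2.44\pm0.17 & \text{CMS, preliminary [2]},\\
5.37\pm0.66 & \text{SM, as quoted in [1]}.
\end{cases}\tag{1}
$$

The SM value rests on a combined fit [3] of light-cone sum rules (LCSR) and lattice data [4]. Dispersive constraints have since been imposed on such fits [5,6]. Ref. [6] shows that the low-$q^2$ uncertainties grow substantially once the sum rules are removed.

Ahmady, Keller, Thibodeau and Sandapen [7] used a holographic light-front wavefunction for the $\phi$ in the sum rules and obtained a smaller rate, closer to the data. Their result is for one functional form. It leaves open whether light-front dynamics must lower the rate, and by how much.

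About four fifths of the predicted rate is longitudinal, so a central quantity is the size of the longitudinal TFFs relative to the transverse ones. Large-recoil symmetry leaves this ratio free [8]. The quark-model relations of Stech and Soares [9] fix it by neglecting spectator effects. Light-front calculations include these effects, for chosen wavefunctions [10,11].

Here we bound the ratio for whole classes of wavefunctions, keeping the relativistic spin rotations and the finite $b$ mass exactly. The wavefunctions and the overlap representation are standard [10]. To our knowledge, the inequalities (7), (15) and (18) are new.

## II. Light-front meson wavefunctions

Let the strange quark in the $\phi$ have constituent mass $m$, momentum fraction $x=1-\bar x$ and transverse momentum $k$. We define

$$
M^2=\frac{k^2+m^2}{x\bar x},\qquad W=M+2m,\qquad \xi=2x-1,\qquad v=\sqrt{1-4m^2/M^2},
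$$

so that $|\xi|\le v$ at fixed $M$. We consider the rotationally invariant vertices

$$
\bar u(p_1)\Big[\gamma\cdot\varepsilon-c\,\frac{(p_1-p_2)\cdot\varepsilon}{W}\Big]v(p_2),\qquad 0\le c(M)\le1, \tag{2}
$$

where $\varepsilon$ is the polarization vector for momentum $p_1+p_2$. The choice $c=1$ is the pure $S$ wave of the light-front quark model [10]. The choice $c=0$ is the photon-like vertex used in holographic studies.

We write the helicity amplitudes as a $2\times2$ matrix, dropping a factor $J=i\sigma_y$ on the right, and take $k$ along the $x$ axis. In the rest frame of the pair, Eq. (2) is proportional to

$$
Y=M\,\boldsymbol\sigma\cdot\boldsymbol\varepsilon-(1-c)(M-2m)(\boldsymbol\varepsilon\cdot\hat{\mathbf p})(\boldsymbol\sigma\cdot\hat{\mathbf p}),\qquad \mathbf p=(k,0,\xi M/2).
$$

The Melosh rotation [12] maps $Y$ to $e^{a_1J}Ye^{a_2J}$, with $\tan a_1=k/(m+xM)$ and $\tan a_2=k/(m+\bar xM)$. Using $(m+xM)^2+k^2=xMW$, and including the Jacobian from $d^3p$ to $dx\,d^2k$, we obtain for polarization along axis $j$

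$$
\Psi_\phi^j=\frac{h_\phi(M)}{x\bar x}\,X_j,\qquad X_j=c\,X_j^{(1)}+(1-c)X_j^{(0)},\tag{3}
$$

where

$$
\begin{aligned}
X_z^{(1)}&=\Big(m+\frac{2k^2}{W}\Big)\sigma_z+\frac{\xi Mk}{W}\sigma_x, & X_z^{(0)}&=2x\bar xM\sigma_z,\\
X_x^{(1)}&=\Big(m+\frac{2k^2}{W}\Big)\sigma_x-\frac{\xi Mk}{W}\sigma_z, & X_x^{(0)}&=m\sigma_x-\xi k\sigma_z,\\
X_y^{(1)}&=X_y^{(0)}=\sigma_y(m+kJ).
\end{aligned}\tag{4}
$$

The two-body $B_s$ state has a unique rotationally invariant spin structure. If the $b$ quark carries the fraction $x_B$ and the pair has squared invariant mass $s$, then

$$
\Psi_B=\frac{h_B(s)}{x_B\bar x_B}\,(\mathcal A+kJ),\qquad \mathcal A=\bar x_Bm_b+x_Bm.\tag{5}
$$

Throughout we assume that the radial functions are nodeless, $h_\phi\ge0$ and $h_B\ge0$, and that their overlap is finite and non-zero.

## III. Distribution amplitudes for the $\phi$

Nodelessness already restricts the longitudinal twist-2 distribution amplitude (DA). It is the $\sigma_z$ component of $\Psi^z_\phi$ integrated over $k$ (see Ref. [13] for $c=1$). Since $d^2k=\pi x\bar x\,dM^2$, setting $\gamma=M/2m$ gives

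$$
\phi_\parallel\propto\int dM^2\,h_\phi\,\theta(v-|\xi|)\Big\{(1-c)\,\gamma\,(1-\xi^2)+c\Big[1+(\gamma-1)\Big(1-\frac{\xi^2}{v^2}\Big)\Big]\Big\}.\tag{6}
$$

The DA is thus a positive mixture of two families of shapes, whose normalized second moments are

$$
5\langle\xi^2\rangle_{c=0}=\frac{v^2(5-3v^2)}{3-v^2},\qquad
5\langle\xi^2\rangle_{c=1}=\frac{(\gamma^2-1)(2\gamma+3)}{\gamma^2(2\gamma+1)}.
$$

The first is at most $1$, because $3(1-v^2)^2\ge0$. The second is below $1.15$, because $0.3\gamma^3-1.85\gamma^2+2\gamma+3$ has its minimum on $\gamma\ge1$ near $\gamma=3.47$, where it equals $0.20$. The Gegenbauer moment $a_2^\parallel=\frac7{12}(5\langle\xi^2\rangle-1)$ therefore satisfies

$$
a_2^\parallel<0.088\tag{7}
$$

for every $h_\phi$, $c$ and $m$.

This lies below the value $0.23\pm0.08$ used in Ref. [3]. It agrees with the lattice finding that $\phi_\parallel$ is close to its asymptotic form [14]. A narrower DA suggests smaller longitudinal TFFs, which we now bound directly.

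## IV. $B_s\to\phi$ transition form factors

### A. Overlap representation

Let the $B_s$ and $\phi$ have momenta $P$ and $P'$ along the $z$ axis, with $q=P-P'$ and $a^\pm=a^0\pm a^3$. We choose the direction in which

$$
\eta=\frac{P'^+}{P^+}=\frac{m_{B_s}^2+m_\phi^2-q^2+\sqrt\lambda}{2m_{B_s}^2},
$$

where $\lambda=\lambda(m_{B_s}^2,m_\phi^2,q^2)$ is the Källén function. For $0\le q^2\le6$ GeV$^2$ one has $1\ge\eta\ge0.78$.

Up to phases, let $2P^+\zeta_\parallel$ be the matrix element of $\bar s\gamma^+\gamma_5b$ for a longitudinal $\phi$. Let $2P^+\zeta_\perp$ be that of $\bar s\sigma^{+j}\gamma_5b$ for a $\phi$ polarized along the transverse axis $j$.

We use the TFFs of Ref. [3]. The longitudinal axial matrix element is

$$
\big(\sqrt\lambda A_0\,q^\mu+8m_{B_s}m_\phi A_{12}\,\tilde q^\mu\big)/q^2,\qquad \tilde q^\pm=\pm q^\pm .
$$

The combinations $\sqrt\lambda\,T_1$ and $(m_{B_s}^2-m_\phi^2)T_2$ are the half-sum and half-difference of the matrix elements of $q^-\sigma^{+j}\gamma_5$ and $q^+\sigma^{-j}\gamma_5$. Regularity at $q^2=0$ fixes the relative signs. Since $q^+q^-=q^2$, both $\zeta$'s carry the same factor $1/(2P^+q^-)$, and

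$$
\rho(q^2)\equiv\frac{\zeta_\parallel}{\zeta_\perp}=\frac{\sqrt\lambda\,A_0+8m_{B_s}m_\phi A_{12}}{\sqrt\lambda\,T_1+(m_{B_s}^2-m_\phi^2)T_2},\qquad \rho(0)=\frac{A_0(0)}{T_1(0)}.\tag{8}
$$

By the two-body approximation we mean that $\zeta_\parallel$ and $\zeta_\perp$ are given by the valence overlap of Eqs. (3) and (5). The spectator keeps its momentum, so $\bar x_B=\eta\bar x$ and

$$
\mathcal A=m+\Delta\bar x,\qquad \Delta\equiv\eta\,(m_b-m),\qquad s=\frac{xM^2/\eta+m_b^2-m^2}{1-\eta+\eta x}.\tag{9}
$$

At fixed $M\le\Delta$, $s$ decreases strictly with $x$, because $\partial s/\partial x$ has the sign of $(1-\eta)M^2-\eta^2(m_b^2-m^2)$.

Between light-front spinors the two currents act as $\sigma_z$ and $\sigma_j$, with equal normalization. We therefore need the traces $t_j=\frac12\mathrm{Tr}[X_j^\dagger\sigma_j(\mathcal A+kJ)]$. From $\sigma_zJ=\sigma_x$ and $\sigma_xJ=-\sigma_z$,

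$$
\begin{aligned}
t_z^{(1)}=t_x^{(1)}&=\mathcal A\Big(m+\frac{2k^2}{W}\Big)+\frac{\xi Mk^2}{W}, &\quad t_y^{(1)}=t_y^{(0)}&=m\mathcal A+k^2,\\
t_z^{(0)}&=2x\bar xM\mathcal A, & t_x^{(0)}&=m\mathcal A+\xi k^2 .
\end{aligned}\tag{10}
$$

Averaging over the azimuth of $k$ gives $(t_x+t_y)/2$ for the transverse current. With a common constant $C>0$,

$$
\zeta_{\parallel,\perp}=C\int dM^2\!\int dx\;\omega\,n_{\parallel,\perp},\qquad \omega=\frac{x}{x_B}h_\phi h_B\ge0,\tag{11}
$$

where $n_\parallel=t_z/(x\bar x)$ and $n_\perp=(t_x+t_y)/(2x\bar x)$. Both kernels are linear in $c$.

From here on, masses in the kernels are measured in units of $m$. We set $y=xM$, so that $k^2=y(M-y)-1$ and $W=M+2$. Eq. (10) then becomes

$$
n_\parallel^{(0)}=2M(1+\Delta\bar x),\qquad n_\perp^{(0)}=\frac{1+\Delta+y^2}{x},\tag{12}
$$

$$
n_\perp^{(1)}=\frac1x\Big[1+\Delta+y^2+\frac{(\Delta+2)k^2}{W}\Big],\qquad
n_\parallel^{(1)}-n_\perp^{(1)}=\frac{(\Delta-M)k^2}{xW}.\tag{13}
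$$

For $m_b=4.8$ GeV and $m\ge0.40$ GeV, which is the central strange mass of Ref. [7], we have $\Delta\le11$.

### B. Sharp bounds for the $S$ wave

Take $c=1$. Since $n_\perp^{(1)}>0$, $\rho$ is an average of $n_\parallel^{(1)}/n_\perp^{(1)}$ with a non-negative weight. The excess $e=n_\parallel^{(1)}/n_\perp^{(1)}-1$ is non-positive for $M\ge\Delta$ and non-negative for $M<\Delta$. In the latter case Eq. (13) gives

$$
\frac1e=1+\frac{W}{\Delta-M}\cdot\frac{\Delta+yM}{y(M-y)-1}.\tag{14}
$$

Let $\ell$ be the minimum of the last fraction over the range $k^2>0$. At the minimum, $\ell y^2-(\ell-1)My+\Delta+\ell$ has a double root in $y$. Hence $(\ell-1)^2M^2=4\ell(\Delta+\ell)$, and $\ell$ is the larger solution. We conclude that

$$
\boxed{\;1\le\rho\le1+\frac1{1+E(\Delta)},\qquad E(\Delta)=\min_{2<M<\Delta}\frac{M^2+2\Delta+2\sqrt{\Delta^2+(\Delta+1)M^2}}{(\Delta-M)(M-2)}\;}\tag{15}
$$

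The upper bound holds for all nodeless wavefunctions. The lower bound holds when the overlap has no support at $M>\Delta$, a limit which lies above 3.3 GeV for $q^2\le6$ GeV$^2$ and $m\le0.55$ GeV.

Both bounds are sharp. For $M<\Delta$, the pair $(M,s)$ determines $(x,k^2)$, so narrow peaks in $h_\phi$ and $h_B$ concentrate $\omega$ at any chosen point. The lower bound is approached as $k\to0$.

By Eq. (14), the upper bound increases with $\Delta$. It equals $1.12$, $1.17$ and $1.27$ for $\Delta=8$, $11$ and $18.2$. The last value corresponds to $m=0.25$ GeV, the lightest mass considered in Ref. [7]. These numbers can be checked with $\sqrt{a^2+b^2}\ge(3a+4b)/5$, which reduces a lower bound on $E$ to a quadratic inequality. For example, $E(11)>4.8$ because $5.8M^2-56.86M+140.8$ has no real root.

As a further check, the relativistic quark model of Ref. [11] gives $A_0(0)/T_1(0)=0.42/0.38$, inside the range (15).

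### C. Decreasing wavefunctions and general vertices

Now suppose that $h_B$ is non-increasing and vanishes for $s>s_0$, where, in physical units,

$$
s_0\le\min\Big\{\frac{m_b^2-m^2}{1-\eta/2},\;\;m_b^2-m^2+\eta(m_b-m)^2\Big\}.\tag{16}
$$

The threshold $s_0=36$ GeV$^2$ of Ref. [7] satisfies this for $q^2\le6$ GeV$^2$ and $0.40\le m\le0.55$ GeV.

By Eq. (9), the first entry in Eq. (16) excludes $x<1/2$. The second excludes $M>\Delta$, since at $M=\Delta$ the smallest value of $s$ is bounded below by its value at $x=1$. The region $x_B<1-\eta$, which produces the pair-creation term, is excluded as well. Moreover, $x/x_B$ and $h_B(s)$ are both non-decreasing in $x$. At each $M$ it follows that

$$
\omega=0\ \text{ for }x<\tfrac12,\qquad \omega\text{ is non-decreasing in }x.\tag{17}
$$

We now show that Eq. (17) and $\Delta\le11$ imply, for every $h_\phi\ge0$,

$$
\boxed{\;\rho\le1.18\ \ \text{for any }0\le c(M)\le1,\qquad\qquad 1\le\rho\le1.12\ \ \text{for }c=1\;}\tag{18}
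$$

The lower bound is that of Eq. (15). By linearity in $c$, the upper bounds follow if $\int dx\,\omega\,g\le0$ at each $M$ for

$$
g_0=n_\parallel^{(0)}-1.18\,n_\perp^{(0)},\qquad g_1=n_\parallel^{(1)}-1.12\,n_\perp^{(1)}.
$$

**Reduction to a pointwise inequality.** The function $g_0$ is concave in $x$, because $n_\parallel^{(0)}$ is linear and $n_\perp^{(0)}=(1+\Delta)/x+xM^2$ is convex. For the $S$ wave,

$$
g_1=\frac{\Delta-M-0.12(\Delta+2)}{W}\,\frac{k^2}{x}-0.12\,n_\perp^{(0)},\qquad \frac{k^2}{x}=\bar xM^2-\frac1x .
$$

If the first coefficient is negative, $g_1<0$ everywhere. Otherwise $g_1$ is concave.

By Eq. (17), $\omega$ is a positive superposition of steps $\theta(x-x_0)$ with $\frac12\le x_0\le x_+=(1+v)/2$. For concave $g$, Jensen's inequality gives

$$
\int_{x_0}^{x_+}g\,dx\le(x_+-x_0)\,g\Big(\frac{x_0+x_+}2\Big).
$$

It is therefore enough to show that $g\le0$ for

$$
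\tfrac12+\tfrac v4\le x\le x_+ .\tag{19}
$$

At fixed $x$ and $M$, both $g_0$ and $g_1$ are linear in $\Delta$. Both are negative at $\Delta=0$, where $xg_0=2y-1.18(1+y^2)$. Only $\Delta=11$ remains to be checked.

Let $p=Mv/2=\frac12\sqrt{(M-2)W}$, so that $p\ge(M-2)/2$. In the range (19), $y-M/2\ge p/2$. Since $k^2=p^2-(y-M/2)^2$,

$$
y\ge\frac{3M-2}{4}\ge1,\qquad k^2\le\frac3{16}(M-2)W.\tag{20}
$$

**The $S$-wave vertex.** If $M\ge9.44$, then $g_1<0$. Otherwise Eq. (20) gives

$$
\begin{aligned}
16\,x\,g_1&\le3(M-2)(9.44-M)-0.12\,[192+(3M-2)^2]\\
&=-(4.08M^2-35.76M+80.16).
\end{aligned}
$$

The quadratic has discriminant $-29.4$, so $g_1<0$.

**The photon-like vertex.** For $x<3/4$, Eq. (19) gives $4/M^2=1-v^2\ge(3-4x)(4x-1)$. Hence

$$
\Big(\bar x-\frac14\Big)y^2\le\frac{x^2}{4x-1}\le\frac9{32}.
$$

For $x\ge3/4$ the left side is non-positive, so the bound $9/32$ holds there too. Inserting it into $xg_0=2y(1+11\bar x)-1.18(12+y^2)$, we find

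$$
-xy\,g_0\ge1.18y^3-7.5y^2+14.16y-6.1875 .
$$

This cubic equals $1.65$ at $y=1$ and $0.56$ at its only local minimum, $y\simeq2.82$. It is therefore positive for $y\ge1$. This completes the derivation of Eq. (18).

### D. Relation to sum rules and to QCD

At $q^2=0$, consider a tree-level LCSR with the interpolating current $\bar b\gamma_5s$, evaluated with the wavefunction (3) without expanding in $k$. The current supplies the spin structure of Eq. (5) and the denominator $1/(s-P^2)$. Borel transformation and continuum subtraction give $h_B\propto\theta(s_0-s)e^{-s/M_{\rm Borel}^2}$. Eq. (18) thus holds for any Borel parameter and any threshold obeying Eq. (16).

The holographic wavefunction of Ref. [7] has $c=0$ and an extra factor $(x\bar x)^{-1/2}$, which preserves Eq. (17). However, its longitudinal state is built with $m_\phi$ in place of $M$ and is normalized separately. Our ceiling applies to the version with a common radial function. The ratio $A_0(0)/T_1(0)=0.15/0.21$ reported there is below the ceiling, but lower than the $S$-wave range (15) allows.

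At $q^2=0$ and $\mu=m_b$, the one-loop hard coefficients of $A_0$ and $T_1$ both equal $1-\frac{\alpha_sC_F}{4\pi}(6+\frac{\pi^2}{12})$, and the two currents evolve alike below $m_b$ [15]. We therefore compare Eq. (18) with QCD form factors at $\mu=m_b$. Higher Fock states and hard gluon exchange with the spectator are not included.

## V. Differential decay rate

At leading order, and for massless muons,

$$
\frac{d\Gamma}{dq^2}=\frac{G_F^2\alpha^2|V_{tb}V_{ts}^*|^2}{3\cdot2^9\pi^5m_{B_s}^3}\sqrt\lambda\,(L+T).\tag{21}
$$

The longitudinal and transverse parts are

$$
L=64m_{B_s}^2m_\phi^2\Big[\Big(C_9A_{12}+\frac{m_bC_7T_{23}}{m_{B_s}+m_\phi}\Big)^2+C_{10}^2A_{12}^2\Big],
$$

$$
T=2q^2\sum_{i=1,2}\Big[\Big(C_9F_i+\frac{2m_bC_7}{q^2}G_i\Big)^2+C_{10}^2F_i^2\Big],
$$

where

$$
F_1=\frac{\sqrt\lambda\,V}{m_{B_s}+m_\phi},\quad F_2=(m_{B_s}+m_\phi)A_1,\quad G_1=\sqrt\lambda\,T_1,\quad G_2=(m_{B_s}^2-m_\phi^2)T_2 .
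$$

Table I evaluates these with the central values of the combined fit of Ref. [3], which we call the reference fit. We use effective coefficients $C_9=4.3$, $C_{10}=-4.1$ and $m_bC_7=-1.46$ GeV.

| $q^2$ | $A_0$ | $A_{12}$ | $T_{23}$ | $V$ | $A_1$ | $T_1$ | $T_2$ | $\rho_{\rm ref}$ | $\sqrt\lambda L$ | $\sqrt\lambda T$ |
|---|---|---|---|---|---|---|---|---|---|---|
| 1.1 | .445 | .269 | .659 | .387 | .295 | .319 | .307 | 1.39 | 113 | 33 |
| 3.55 | .508 | .275 | .679 | .448 | .314 | .370 | .325 | 1.35 | 107 | 20 |
| 6.0 | .588 | .283 | .703 | .526 | .336 | .433 | .346 | 1.32 | 100 | 40 |

*Table I. The reference fit. Here $q^2$ is in GeV$^2$ and the last two columns are in $10^3$ GeV$^6$.*

The central value of $\rho_{\rm ref}$ exceeds the ceiling (18) throughout the bin. It also exceeds the sharp $S$-wave ceiling for $m=0.25$ GeV.

Simpson's rule gives a longitudinal fraction of $0.81$. Time integration multiplies the CP-even longitudinal rate by about $0.94$ [16], leaving $F_L^{\rm ref}\simeq0.80$.

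To turn Eq. (18) into a rate, we take from the reference prediction the transverse amplitudes, the ratios $A_0:A_{12}:T_{23}$, and the relative size of the non-local corrections. The longitudinal rate then scales with $r=(\rho/\rho_{\rm ref})^2$. With the bin average $\rho_{\rm ref}\simeq1.35$,

$$
\frac{d\mathcal B}{dq^2}\simeq5.37\,(0.20+0.80\,r)\times10^{-8}\ \mathrm{GeV}^{-2},\qquad F_L\simeq\frac{0.80\,r}{0.20+0.80\,r}.\tag{22}
$$

The results are given in Table II.

| | $\rho$ | $10^8\,d\mathcal B/dq^2$ [GeV$^{-2}$] | $F_L$ |
|---|---|---|---|
| Reference SM [1,3] | 1.35 | $5.37\pm0.66$ | 0.80 |
| Any vertex (2) | $\le1.18$ | $\lesssim4.4$ | $\lesssim0.75$ |
| $S$ wave | 1–1.12 | 3.4–4.0 | 0.69–0.73 |
| LHCb [1,17] | | $2.88\pm0.22$ | $0.715\pm0.038$ |
| CMS [2] | | $2.44\pm0.17$ | |

*Table II. Results for $1.1<q^2<6$ GeV$^2$. The ranges cover all wavefunctions obeying the conditions of Sec. IV C.*

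For the $S$ wave, the whole freedom in the two radial functions changes the rate by only $\pm8\%$ at fixed transverse TFFs. The measured $F_L$ lies inside the predicted range. Inverting Eq. (22), it corresponds in the SM to $\rho=1.07\pm0.10$.

If we carry over the 12% uncertainty of the reference rate, the tension with LHCb falls from $3.6\sigma$ to between $1.2\sigma$ and $2.1\sigma$. The tension with CMS falls from $4.3\sigma$ to between $2.2\sigma$ and $3.0\sigma$. The deficit is thus reduced, but not removed.

These figures contain no allowance for effects beyond the two-body approximation, which we have not bounded. A 10% correction to $\rho$ would change the rate by about 15%. Such corrections may be sizeable: the reference fit still gives $\rho\simeq1.25$ at $q^2=12$ GeV$^2$, where lattice data constrain it, although condition (16) no longer holds there for $s_0=36$ GeV$^2$.

## VI. Conclusion

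We have replaced the choice of a light-front wavefunction by bounds that hold for whole classes of wavefunctions. For nodeless $S$ waves we found the exact range of the longitudinal-to-transverse TFF ratio. For decreasing $B_s$ wavefunctions we found a ceiling that covers every vertex from the $S$-wave to the photon-like form.

At fixed transverse TFFs, the lowering of the $B_s\to\phi\mu^+\mu^-$ rate seen in Ref. [7] is therefore a general property of these wavefunctions. It amounts to at least 19% relative to the reference SM prediction, and to 25–36% for the $S$ wave, which also reproduces the measured $\phi$ polarization.

Our results do not fix the transverse normalization and do not replace a calculation in full QCD. They can be tested with a single ratio: a lattice result for $\rho$ above $1.18$ at low $q^2$ would exclude all the wavefunctions of Sec. IV C at once.
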